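\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Square function estimates and H\"older kernels]{Square function estimates, H\"older kernels and uniformly rectifiable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
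Martikainen and Mourgoglou showed that a Lipschitz kernel satisfies the square function estimate on a UR set if its integrals over planes obey a Carleson condition with exponent $2$. We extend this to H\"older kernels. For every dimension, codimension, rate of decay and H\"older exponent we determine exactly which Carleson exponents suffice, endpoints included.
\end{abstract}

\maketitle

\section{Introduction}

The kernels in this paper are the standard ones of Littlewood--Paley theory.

\begin{defn}
Let $s>0$ and $0<\gamma\le1$. A real Borel function $S(x,y)$, defined for distinct $x,y\in\R^d$, belongs to $K_{s,\gamma}(\R^d)$ if
\[
|S(x,y)|\le \frac{C}{|x-y|^{s}}\qquad\text{and}\qquad |S(x,y)-S(x,y')|\le C\frac{|y-y'|^\gamma}{|x-y|^{s+\gamma}},
\]
the latter for $|y-y'|\le|x-y|/2$.
\end{defn}

Fix integers $0<n<d$ and put $m=d-n$. A measure $\mu$ with support $E\subset\R^d$ is $n$-ADR if $\mu(B(z,r))\sim r^n$ for all $z\in E$ and $r>0$. Thus $E$ is unbounded, as in \cite{MM}. We write $\delta_E(x)=d(x,E)$.

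\begin{defn}
An $n$-ADR measure $\mu$ is uniformly rectifiable ($n$-UR) if there is a constant $C$ such that every ball $B(z,r)$, $z\in E$, meets some $C$-Lipschitz image of an $n$-dimensional ball of radius $r$ in a set of $\mu$-measure at least $r^n/C$.
\end{defn}

Let $\beta>0$ and $S\in K_{n+\beta,\gamma}(\R^d)$, and set $T_{S,\mu}f(x)=\int S(x,y)f(y)\,d\mu(y)$. We study the square function estimate
\begin{equation}\label{eq:SF}
\int_{\R^d\setminus E}|T_{S,\mu}f|^2\,\delta_E^{2\beta-m}\,dx\lesssim\int|f|^2\,d\mu,\qquad f\in L^2(\mu).
\end{equation}
Call a function $F\ge0$ \emph{Carleson for $E$} if
\[
\sup_{z\in E,\,r>0}\ \frac1{r^n}\int_{B(z,r)\setminus E}F\,\delta_E^{-m}\,dx<\infty .
\]
Dyadic Carleson boxes in place of balls give the same notion. By the $T1$ theorem of Hofmann, Mitrea, Mitrea and Morris \cite[Theorem 1.1]{HMMM}, for an ADR measure \eqref{eq:SF} holds if and only if $\delta_E^{2\beta}|T_{S,\mu}1|^2$ is Carleson for $E$.

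For a UR measure one would like to test the kernel only on $n$-planes $L$, that is, to use only the numbers $T_{S,L}1(x)=\int_LS(x,y)\,d\Hn(y)$. Fix $\Lambda>1$ and define
\[
\tau(x)=\delta_E(x)^\beta\sup\big\{|T_{S,L}1(x)|\colon\ \Lambda^{-1}\delta_E(x)\le d(x,L)\le\Lambda\delta_E(x)\big\}.
\]
For $0<p<\infty$ consider the condition
\begin{equation}\tag{$C_p$}
\tau^p\ \text{is Carleson for}\ E.
\end{equation}
Since $\tau\lesssim1$, it becomes weaker as $p$ grows. Martikainen and Mourgoglou \cite{MM} proved that $(C_2)$ implies \eqref{eq:SF} if $\mu$ is UR and $\gamma=1$. The $T1$ theorem, on the other hand, is valid for every $\gamma>0$. Our theorem describes what happens in this whole range. Put
\[
\kappa=\min\Big(n,\frac d2\Big),\qquad p_*=\frac{2\gamma}{\gamma+\kappa(1-\gamma)}.
\]

\begin{thm}\label{thm:main}
Let $0<n<d$, $\beta>0$, $0<\gamma\le1$, $0<p<\infty$ and $\Lambda>1$. The following are equivalent.
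\begin{enumerate}
\item[(a)] For every $n$-UR measure $\mu$ in $\R^d$ and every $S\in K_{n+\beta,\gamma}(\R^d)$, the condition $(C_p)$ implies \eqref{eq:SF}.
\item[(b)] We have $\beta+\gamma>1$, and
\[
p\le p_*\quad\text{if $d\ge2n$ or $\gamma=1$},\qquad\quad p<p_*\quad\text{if $d<2n$ and $\gamma<1$}.
\]
\end{enumerate}
If \textup{(b)} fails, there is a counterexample in which $E$ is a Lipschitz graph. If $\beta+\gamma\le1$, there is such a counterexample with $\tau\equiv0$.
\end{thm}

For curves the range is $p\le2\gamma$, and for surfaces in $\R^3$ with $\gamma<1$ it is $p<4\gamma/(3-\gamma)$. The theorem of \cite{MM} is the implication (b)$\Rightarrow$(a) for $\gamma=1$, $p=2$. We see that its exponent $2$ is optimal, and that this exponent is inadmissible for every $\gamma<1$.

The results before \cite{MM} concern codimension one. David and Semmes \cite{DS2} proved \eqref{eq:SF} for the gradient of the Riesz kernel. In \cite{HMMM} this was extended to $S(x,y)=\partial_jK(x-y)$, where $K$ is odd, homogeneous of degree $-n$ and $C^2$ off the origin. These kernels have $\beta=1$ and $\tau\equiv0$, so by Theorem \ref{thm:main} the regularity $C^{1,\gamma}$ is enough, for any $\gamma>0$.

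The proof in \cite{MM} compares $\mu$ with one plane by means of Tolsa's $\alpha$-numbers \cite{T}. For a H\"older kernel such a comparison has an error of order $\alpha^\gamma$, which need not be square summable. We use many planes at once, and proceed as follows.
\begin{enumerate}
\item A variant of the big pieces argument of \cite{HMMM} reduces (b)$\Rightarrow$(a) to Lipschitz graphs.
\item On a graph we split the kernel according to its frequency in the normal variables. Each piece is recovered from integrals over slightly tilted planes. This is a local, limited angle form of the filtered back-projection of tomography \cite{N}. The exponents $n$ and $d/2$ come from an $L^1$ and an $L^2$ bound for the density of the planes used.
\item The counterexamples for $\beta+\gamma\le1$ rest on the classical non-uniqueness in the interior problem of tomography \cite{N}. Those for $p_*$ use a random graph which meets every plane in a small set. We construct it by the martingale method of Shmerkin and Suomala \cite{SS}.
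\end{enumerate}

\begin{rem}
Suppose that two kernels in $K_{n+\beta,\gamma}(\R^d)$ have the same integrals over the planes in the definition of $\tau$, and that $\mu$ is UR. If $\beta+\gamma>1$, then \eqref{eq:SF} holds for both or for neither, by the theorem applied to their difference. If $\beta+\gamma\le1$, a kernel violating \eqref{eq:SF} can have the same integrals as the zero kernel. So these integrals always determine whether \eqref{eq:SF} holds exactly when $\beta+\gamma>1$.
\end{rem}

Points of $\R^d$ are written $(u,v)\in\R^n\times\R^m$. A plane is an affine $n$-plane, and $\int_Lf=\int_Lf\,d\Hn$. Matrices carry the Hilbert--Schmidt norm, and the Fourier transform has the kernel $e^{-2\pi i\xi\cdot y}$.

\section{Proof of the sufficiency}

Throughout this section we assume (b).

\subsection*{Reduction to graphs}
We may take $\mu=\Hn|_E$, since comparable measures give equivalent estimates \eqref{eq:SF}. We use two known results, both with quantitative control of the constants.

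The first is the local $Tb$ theorem, part of \cite[Theorem 1.1]{HMMM}. For an ADR set $E$, \eqref{eq:SF} holds provided that for each ball $B=B(z,r)$, $z\in E$, there is a function $b$ supported in $B\cap E$ with
\[
\int|b|^2\,d\mu\lesssim r^n,\qquad\Big|\int b\,d\mu\Big|\gtrsim r^n,\qquad\int_{4B\setminus E}|T_{S,\mu}b|^2\delta_E^{2\beta-m}\,dx\lesssim r^n.
\]
Say that $E$ has big pieces of a family of sets if for each such $B$ the family contains a set $F$ with $\Hn(B\cap E\cap F)\gtrsim r^n$. The second result is due to Azzam and Schul \cite[Corollary 1.7 and its proof]{AS}. A UR set has big pieces of bi-Lipschitz images of $\R^n$, and these have big pieces of (rotated) Lipschitz graphs.

Call an ADR set \emph{good} if, for each $\Lambda>1$, $(C_p)$ implies \eqref{eq:SF} with a bound which depends on $S$ only through its kernel constant and the constant in $(C_p)$. By two applications of the next lemma, it is enough to show that Lipschitz graphs are good, with bounds depending on the graph only through its Lipschitz constant.

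\begin{lem}
An ADR set $E$ which has big pieces of uniformly ADR, uniformly good sets is good.
\end{lem}

\begin{proof}
Let $q=\Lambda^{1/2}$. We first show that for a closed non-empty $Z\subset E$ and $s>0$,
\begin{equation}\label{eq:geom}
1_{\{\delta_Z>q\delta_E\}}(\delta_E/\delta_Z)^s\ \text{ is Carleson for $E$}.
\end{equation}
Suppose $\delta_Z(x)>q\delta_E(x)$. The points $y\in E$ with $|x-y|\le\frac{1+q}2\delta_E(x)$ form a set of measure $\gtrsim\delta_E(x)^n$, and they satisfy $|x-y|\sim\delta_E(x)$ and $\delta_Z(y)\sim\delta_Z(x)$. So the Carleson integral over $B(z,r)$ is at most a constant times
\[
\int_{B(z,Cr)\setminus Z}\ \int_{|x-y|\le C\delta_Z(y)}\frac{|x-y|^{s-d}}{\delta_Z(y)^s}\,dx\,d\mu(y)\lesssim r^n .
\]

Given $B=B(z,r)$, choose a good set $F$ and a compact $Z\subset B\cap E\cap F$ with $\Hn(Z)\gtrsim r^n$. We test with $b=1_Z$, for which $|T_{S,\mu}b|\lesssim\delta_Z^{-\beta}$. The part of the testing integral over $\{\delta_Z>q\delta_E\}$ is $\lesssim r^n$ by \eqref{eq:geom}. On $\{q\delta_F<\delta_Z\le q\delta_E\}$ the integrand is $\lesssim(\delta_F/\delta_Z)^m\delta_F^{-m}$, and we use \eqref{eq:geom} for $F$.

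There remains the set $G=\{0<\delta_Z\le q\min(\delta_E,\delta_F)\}$, on which $q^{-1}\le\delta_E/\delta_F\le q$. The kernel $1_G(x)S(x,y)$ therefore satisfies $(C_p)$ relative to $F$, with $q$ in place of $\Lambda$. Since $F$ is good and $Z\subset F$, the integral over $G$ is $\lesssim\Hn(Z)\lesssim r^n$.
\end{proof}

\subsection*{Flatness coefficients}
For a function $F$ on $\R^n\times(0,\infty)$ let
\[
\|F\|_*=\sup|F|+\sup_{z\in\R^n,\,\rho>0}\Big(\frac1{\rho^n}\int_{B(z,\rho)}\int_0^\rho|F(u,t)|^2\,\frac{dt}t\,du\Big)^{1/2}.
\]
If $R\ge1$ and $0<\lambda\le R$, then
\begin{equation}\label{eq:avg}
\|F(u,\lambda t)\|_*+\Big\|\fint_{B(u,2Rt)}|F(u',\lambda t)|\,du'\Big\|_*\lesssim(1+\log R)\|F\|_* .
\end{equation}
To see this, use Jensen's inequality and Fubini's theorem for $t\le\rho/R$, and the supremum bound for $\rho/R<t<\rho$.

Let $P_t$ be convolution with a fixed smooth even mollifier supported in $B(0,t)\subset\R^n$. Put $\omega(w)=(1+|w|)^{-n-2}$ and $\omega_t=t^{-n}\omega(\cdot/t)$. For a Lipschitz map $\phi\colon\R^n\to\R^m$ define
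\begin{align*}
a_{u,t}(u')&=P_t\phi(u)+\nabla P_t\phi(u)(u'-u),\\
b_\phi(u,t)&=\frac1t\int|\phi-a_{u,t}|(u+w)\,\omega_t(w)\,dw .
\end{align*}
The linear map $\phi\mapsto a_{u,t}$ fixes affine functions. Hence
\begin{equation}\label{eq:tele}
|a_{u,t'}-a_{u,t}|(u+w)\lesssim b_\phi(u,t)(t+|w|),\qquad t/2\le t'\le t.
\end{equation}
Dorronsoro's theorem \cite{Do} (see also \cite{DS1}) says that the numbers
\[
b^0(u,t)=\inf_{a\text{ affine}}\frac1t\fint_{B(u,t)}|\phi-a|
\]
satisfy $\|b^0\|_*\lesssim\operatorname{Lip}\phi$. The function $a_{u,t}$ attains this infimum up to a constant. Telescoping gives $b_\phi(u,t)\lesssim\sum_{k\ge0}2^{-k}b^0(u,2^kt)$, and so $\|b_\phi\|_*\lesssim\operatorname{Lip}\phi$.

Suppose $\gamma<1$. Fix $0<\sigma<\min(\gamma/2,1-\gamma)$. If $p<p_*$, take $\sigma$ so small that
\begin{equation}\label{eq:sigma}
\kappa(1-\gamma+\sigma)\le\gamma(2/p-1).
\end{equation}
For integers $0\le i\le j$ and for $b\ge0$ put
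\[
r_{j,i}=2^{-j(1-\gamma)-\sigma i},\qquad\theta_{j,i}(b)=\min(2^{-j\gamma},2^{-\sigma i}b)\,1_{\{b>2^{-(j+i)\gamma}\}}.
\]
With $B_0=B(0,2)\subset\R^n$, our errors will be measured by
\begin{align*}
D_\phi(r)&=\int|\phi|\,\omega+\int_{B_0}\big(|P_r\phi|+|\nabla P_r\phi|+b_\phi(\cdot,r)\big),\\
\cE_i(\phi)&=\Big(\sum_{j\ge i}\int_{B_0}\theta_{j,i}\big(b_\phi(u,r_{j,i})\big)^2\,du\Big)^{1/2},\\
\cE(\phi)&=\sum_{0\le i\le j}2^{-\sigma j}D_\phi(r_{j,i})+\sum_{i\ge0}\cE_i(\phi).
\end{align*}
The terms $\cE_i$ are needed only when $p=p_*$. If $\gamma=1$, let simply $\cE(\phi)=\int|\phi|\,\omega$.

\begin{lem}\label{lem:E}
Let $R=2^k$, $k\ge0$. For $u_0\in\R^n$ and $t>0$ put
\[
\phi_R(u)=t^{-1}(\phi-a_{u_0,t})(u_0+Rtu).
\]
As a function of $(u_0,t)$, the quantity $\cE(\phi_R)$ satisfies $\|\cE(\phi_R)\|_*\lesssim R(1+k)^2$, with a constant depending on $\operatorname{Lip}\phi$.
\end{lem}

\begin{proof}
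By scaling, $b_{\phi_R}(u,r)=R\,b_\phi(u_0+Rtu,Rtr)$. By \eqref{eq:tele} we have $\int|\phi_R|\,\omega\lesssim R\sum_{l=0}^kb_\phi(u_0,2^lt)$ and, for $u\in B_0$ and $r\le1$,
\[
|P_r\phi_R(u)|+|\nabla P_r\phi_R(u)|\lesssim\int|\phi_R|\,\omega+\sum_{r\le2^{-l}\le1}b_{\phi_R}(u,2^{-l}).
\]
Thus \eqref{eq:avg} gives $\|D_{\phi_R}(r)\|_*\lesssim R(1+k)^2(1+\log\frac1r)$. This settles the case $\gamma=1$. Since $r_{j,i}\ge2^{-j}$, it also settles the first sum in $\cE$ when $\gamma<1$.

There are $O(1+i)$ indices $j$ with $2^{-\sigma i}b\le2^{-j\gamma}<2^{i\gamma}b$. For smaller $j$ we have $\theta_{j,i}(b)=0$, and the larger $j$ give a geometric series. Hence
\[
\sum_{j\ge i}\theta_{j,i}(b)^2\lesssim(1+i)4^{-\sigma i}b^2 .
\]
Substituting $u'=u_0+Rtu$ and $t'=Rtr_{j,i}$ in the $j$th term, we obtain
\begin{align*}
\int_{B(z,\rho)}\int_0^{\rho/R}\cE_i(\phi_R)^2\,\frac{dt}t\,du_0&\lesssim\int_{B(z,3\rho)}\int_0^\rho\sum_{j\ge i}\theta_{j,i}\big(Rb_\phi(u',t')\big)^2\,\frac{dt'}{t'}\,du'\\
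&\lesssim(1+i)4^{-\sigma i}R^2\rho^n .
\end{align*}
Moreover $\cE_i\lesssim2^{-i\gamma}$ everywhere, which handles $\rho/R<t<\rho$. So $\|\cE_i(\phi_R)\|_*\lesssim(1+i)2^{-\sigma i}R$, and we sum over $i$.
\end{proof}

\subsection*{Recovering a graph from planes}
The next proposition is the main step.

\begin{prop}\label{prop:local}
Let $\gamma<1$ and $c_0,\nu\in(0,1)$. Let $\chi\in C_c^\infty(B_0)$, $0\le\chi\le1$, and let $U$ be the $\frac14$-neighbourhood of $\spt\chi$. Suppose that $H\ge1$, $\tau>0$, and that $g$ is a continuous function on $\R^d$ such that
\begin{enumerate}
\item $|g(u,v)|\le H(1+|u|)^{-n-\beta}$ everywhere;
\item $|g(u,v)-g(u,v')|\le|v-v'|^\gamma$ for $u\in U$ and all $v,v'$;
\item $X(A,z):=\int g(u,Au+z)\,du$ satisfies $|X(A,z)|\le\tau$ for all $A\in\R^{m\times n}$ and $z\in\R^m$ with $|A|,|z|\le c_0$.
\end{enumerate}
Then for every Lipschitz $\phi\colon\R^n\to\R^m$,
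\[
\Big|\int\chi(u)\big[g(u,\phi(u))-g(u,0)\big]\,du\Big|\lesssim\tau^{p/2}+H^\nu\cE(\phi).
\]
The constant is independent of $g$, $\phi$, $H$ and $\tau$.
\end{prop}

\begin{proof}
\emph{Frequency decomposition.}
Choose a radial Schwartz function $\rho$ on $\R^m$ with $\hat\rho=1$ on $B(0,1)$ and $\spt\hat\rho\subset B(0,2)$. Let $\rho_j=2^{jm}\rho(2^j\cdot)$ and $h_j=\rho_j-\rho_{j-1}$. With convolution in $v$ only, put $g_j=g*h_j$ and
\[
I_j=\int\chi(u)\big[g_j(u,\phi(u))-g_j(u,0)\big]\,du .
\]
By (2), $|I_j|\lesssim2^{-j\gamma}$. Let $j_0$ be the least integer with $2^{j_0}\ge H^\nu$ and $2^{-j_0\gamma/2}\le c_0/8$. For $u\in U$ we have $|\nabla_v(g*\rho_{j_0})|\lesssim H^\nu$, so $g*\rho_{j_0}$ contributes $\lesssim H^\nu\int|\phi|\,\omega$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
\sum_{j>j_0}|I_j|\lesssim\tau^{p/2}+\cE(\phi).
\end{equation}

Fix $j>j_0$ and $0\le i\le j$. Write $r=r_{j,i}$ and $s=2^{-j}/r$, so that $s\le2^{-j\gamma/2}\le c_0/8$. Since $H\le2^{j/\nu}$ and $2^{-j}\le r\le2^{-j(1-\gamma)}$, we can fix $M$, depending only on $n,\gamma,\nu$, such that
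\begin{equation}\label{eq:M}
Hr^{M-n}\le2^{-2j}.
\end{equation}

\emph{Back-projection.}
Let $\psi\ge0$ be a smooth radial function supported in the unit ball of $\R^{m\times n}$, with $\psi(0)>0$. For a unit vector $e\in\R^m$, the number $\int_{\R^n}\hat\psi(e\otimes w)\,dw$ is the density at $0$ of the image of $\psi\,dA$ under $A\mapsto A^Te$. It is positive and independent of $e$, and we normalise it to be $1$. Define $k_j$ by $\hat k_j(\zeta)=|2^{-j}\zeta|^n\hat h_j(\zeta)$. Then $k_j=2^{jm}k_0(2^j\cdot)$, and $k_0$ is a Schwartz function. For $w\in\R^n$ let
\[
Q_w(z)=r^{-n}\int\psi(A)k_j(z-sAw)\,dA,\qquad G_w(u,v)=\int g(u,v+z)Q_w(z)\,dz .
\]
We have $\hat Q_w(\zeta)=\hat h_j(\zeta)(s|\zeta|)^n\hat\psi(s\zeta\otimes w)$. Consequently
\[
\int Q_w(z)\,dz=0,\qquad\int Q_w\,dw=h_j,\qquad\int G_w\,dw=g_j .
\]
Also $\hat Q_w(2^j\zeta)=r^{-n}\hat k_0(\zeta)\hat\psi(\zeta\otimes w/r)$, and $|\zeta|\sim1$ on $\spt\hat k_0$. Hence
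\[
|Q_w(z)|+2^{-j}|\nabla Q_w(z)|\lesssim\omega_r(w)(1+|w|/r)^{-M}\,2^{jm}(1+2^j|z|)^{-m-2}.
\]
It follows that
\begin{equation}\label{eq:G}
|G_w(u',v)-G_w(u',v')|\lesssim\omega_r(w)\,2^{-j\gamma}\min(1,2^j|v-v'|)
\end{equation}
if $u'\in U$, by (2), and also if $|w|\ge1/4$, by (1) and \eqref{eq:M}. In particular \eqref{eq:G} holds whenever $u'$ or $u'-w$ lies in $\spt\chi$.

Let $a_u(u')=A_uu'+z_u$, $u\in B_0$, be any measurable family of affine maps. With $u'=u+w$ we have
\[
I_j=\iint\chi(u')\big[G_w(u',\phi(u'))-G_w(u',0)\big]\,dw\,du .
\]
We compare this with
\[
\tilde I_j=\iint\chi(u)\big[G_w(u',a_u(u'))-G_w(u',0)\big]\,dw\,du .
\]
Note that $\int|\chi(u')-\chi(u'-w)|\,\omega_r(w)\,dw\lesssim r\omega(u')$ and $2^{j(1-\gamma)}r=2^{-\sigma i}$. So \eqref{eq:G} gives
\begin{multline}\label{eq:err}
|I_j-\tilde I_j|\lesssim2^{-\sigma i}\int|\phi|\,\omega\\
+2^{-j\gamma}\int_{B_0}\min\Big(1,\,2^j\int|\phi-a_u|(u+w)\,\omega_r(w)\,dw\Big)du .
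\end{multline}
On the other hand, integrating first in $w$ shows that $\tilde I_j$ involves only integrals over planes:
\begin{multline}\label{eq:planes}
\tilde I_j=r^{-n}\iiint\chi(u)\psi(A)k_j(z)\\
\times\big[X(A_u+sA,\,z+z_u-sAu)-X(sA,\,z-sAu)\big]\,dz\,dA\,du .
\end{multline}
By (1), $|X|\lesssim H$ everywhere. We now make two different choices of $a_u$.

\emph{Horizontal planes.}
Take $i=j$ and $A_u=0$. Let $z_u=P_r\phi(u)$ if $|P_r\phi(u)|\le s$, and $z_u=0$ otherwise. The second alternative occurs on a subset of $B_0$ of measure at most $D_\phi(r)/s$. In the first, the inner integral in \eqref{eq:err} is $\lesssim r(b_\phi(u,r)+|\nabla P_r\phi(u)|)$. Since $1/s=2^jr$, we get $|I_j-\tilde I_j|\lesssim2^{-\sigma j}D_\phi(r)$.

After a translation in $z$, \eqref{eq:planes} becomes
\begin{gather*}
\tilde I_j=r^{-n}\iint\psi(A)\Phi(A,z)X(sA,z)\,dz\,dA,\\
\Phi(A,z)=\int\chi(u)\big[k_j(z-z_u+sAu)-k_j(z+sAu)\big]\,du .
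\end{gather*}
Here $|z_u|+|sAu|\le3s$. By the mean value theorem,
\[
\int_{|z|>4s}|\Phi(A,z)|\,dz\le\int_{B_0}|z_u|\,du\int_{|z|>s}|\nabla k_j|\lesssim2^jr^MD_\phi(r).
\]
By \eqref{eq:M}, the region $|z|>4s$ contributes $\lesssim2^{-j}D_\phi(r)$ to $\tilde I_j$.

In the region $|z|\le4s$ we have $|X(sA,z)|\le\tau$, and we need the mass of $\psi\Phi$. Trivially $\iint\psi|\Phi|\lesssim1$. For a second bound we use Plancherel's theorem in $z$:
\[
\iint\psi|\Phi|^2=\int|\hat k_j(\zeta)|^2\int\psi(A)\Big|\int\chi(u)(e^{-2\pi i\zeta\cdot z_u}-1)e^{2\pi i\,sA^T\zeta\cdot u}du\Big|^2dA\,d\zeta .
\]
For $|\zeta|\sim2^j$, the image of $\psi\,dA$ under $A\mapsto sA^T\zeta$ has density $\lesssim r^n$. Plancherel's theorem in $u$ now gives $\iint\psi|\Phi|^2\lesssim2^{jm}r^n$, and so
\[
\iint_{|z|\le4s}\psi|\Phi|\lesssim(s^m2^{jm}r^n)^{1/2}=r^{n-d/2}.
\]
Taking the better of the two bounds, we conclude that
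\begin{equation}\label{eq:A}
|I_j|\lesssim\tau\,r_{j,j}^{-\kappa}+2^{-\sigma j}D_\phi(r_{j,j}).
\end{equation}

\emph{Tangent planes.}
Now let $0\le i\le j$ be arbitrary. Take $a_u=a_{u,r}$ if $|P_r\phi(u)|+|\nabla P_r\phi(u)|\le c_0/8$, and $a_u=0$ otherwise. Then $|A_u|\le c_0/8$ and $|z_u|\le c_0/4$. So (3) applies to both terms of \eqref{eq:planes} when $|z|\le c_0/2$. The other $z$ contribute $\lesssim r^{-n}H2^{-jM}\le2^{-2j}$. Thus $|\tilde I_j|\lesssim\tau r^{-n}+2^{-2j}$.

The second alternative in the definition of $a_u$ occurs on a set of measure $\lesssim D_\phi(r)$. Elsewhere the last term of \eqref{eq:err} is the integral of
\[
\min\big(2^{-j\gamma},2^{-\sigma i}b_\phi(u,r)\big)\le2^{-\sigma i}2^{-(j+i)\gamma}+\theta_{j,i}(b_\phi(u,r)).
\]
Therefore
\begin{equation}\label{eq:B}
|I_j|\lesssim\tau\,r_{j,i}^{-n}+2^{-2j}+2^{-\sigma i}\Big(2^{-(j+i)\gamma}+\int|\phi|\,\omega\Big)+2^{-j\gamma}D_\phi(r_{j,i})+\cE_i(\phi).
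\end{equation}

\emph{Summation.}
If $\tau\ge1$, then \eqref{eq:goal} follows from $|I_j|\lesssim2^{-j\gamma}$. Otherwise choose an integer $J\ge0$ with $2^{-J\gamma}\sim\tau^{p/2}$. Then
\[
\sum_{j>J}|I_j|\lesssim\tau^{p/2}\qquad\text{and}\qquad\tau\,2^{J\gamma(2/p-1)}\sim\tau^{p/2}.
\]
If $p<p_*$, we sum \eqref{eq:A} over $j_0<j\le J$, and \eqref{eq:sigma} gives \eqref{eq:goal}.

If $p=p_*$, then $\kappa=n$ by (b), so that $\gamma(2/p-1)=n(1-\gamma)$. For $j\le J/2$ we again use \eqref{eq:A}. This is acceptable because $1-\gamma+\sigma<2(1-\gamma)$. For $J/2<j\le J$ we use \eqref{eq:B} with $i=J-j$. Then
\[
\tau\,r_{j,i}^{-n}=\tau\,2^{Jn(1-\gamma)}2^{-in(1-\gamma-\sigma)}\sim\tau^{p/2}2^{-in(1-\gamma-\sigma)},
\]
which is summable in $i$. The other terms of \eqref{eq:B} add up to at most $C(2^{-J\gamma}+\cE(\phi))$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(b)$\Rightarrow$(a)}]
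By the reduction above, we may assume that $E$ is the graph of a Lipschitz map $\phi$, and that $\mu$ is the image of Lebesgue measure under $u\mapsto(u,\phi(u))$. For $x=(u_0,\phi(u_0)+v_0)\notin E$ put $t=|v_0|\sim\delta_E(x)$. We will find a function $e$ with $\|e\|_*\lesssim1$ such that
\begin{equation}\label{eq:point}
t^\beta|T_{S,\mu}1(x)|\lesssim\tau(x)^{p/2}+e(u_0,t).
\end{equation}
Polar coordinates in $v_0$ show that $e(u_0,t)^2$ is Carleson for $E$. So \eqref{eq:point}, $(C_p)$ and the $T1$ theorem give \eqref{eq:SF}.

The left side of \eqref{eq:point} is bounded, and we will have $e\ge b_\phi$. We may therefore assume that $b_\phi(u_0,t)$ is smaller than a fixed constant of our choice. Let $a=a_{u_0,t}$. As $\phi-a$ has Lipschitz constant $\lesssim1$, the function $t^{-1}|\phi-a|$ is then uniformly small on $B(u_0,2t)$. Consider the graphs $L$ of
\[
u\mapsto a(u)+A(u-u_0)+tz,\qquad|A|,|z|\le c_0 ,
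\]
where $c_0$ is small. The points of $L$ and of $E$ nearest to $x$ lie over $B(u_0,2t)$. So $d(x,L)/\delta_E(x)$ is as close to $1$ as we please. In particular these planes occur in the definition of $\tau(x)$, and they miss $B(x,\delta_E(x)/2)$.

Let $\tilde S$ be $S(x,\cdot)$ times a smooth cutoff which vanishes on $B(x,\delta_E(x)/4)$ and equals $1$ off $B(x,\delta_E(x)/2)$. Put
\[
f(u,v)=t^{n+\beta}\tilde S\big(u_0+tu,\ a(u_0+tu)+tv\big).
\]
In the notation of Lemma \ref{lem:E}, $t^\beta T_{S,\mu}1(x)=\int f(u,\phi_1(u))\,du$. Moreover,
\[
|f(u,v)|\lesssim(1+|u|)^{-n-\beta},\qquad|f(u,v)-f(u,v')|\lesssim\frac{|v-v'|^\gamma}{(1+|u|)^{n+\beta+\gamma}}
\]
for all $u,v,v'$, and $|\int f(u,Au+z)\,du|\lesssim\tau(x)$ for $|A|,|z|\le c_0$.

Take a smooth partition of unity $1=\sum_{k\ge0}\chi_k(2^{-k}u)$, where $\spt\chi_0\subset B_0$ and $\chi_1=\chi_2=\cdots$ is supported in $\{1/2<|u|<2\}$. For $R=2^k$ put $H=R^{n+\beta+\gamma}$ and $g(u,v)=Hf(Ru,v)$. Then
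\begin{align*}
\Delta_k&:=\int\chi_k(u/R)\big[f(u,\phi_1(u))-f(u,0)\big]\,du\\
&=R^{-\beta-\gamma}\int\chi_k(u)\big[g(u,\phi_R(u))-g(u,0)\big]\,du .
\end{align*}
We have $\int g(u,Au+z)\,du=R^{\beta+\gamma}\int f(u,Au/R+z)\,du$. So a fixed multiple of $g$ satisfies the hypotheses of Proposition \ref{prop:local}, with $\chi=\chi_k$ and any $\tau>R^{\beta+\gamma}\tau(x)$. For $\gamma<1$ we get
\[
|\Delta_k|\lesssim R^{-(\beta+\gamma)(1-p/2)}\tau(x)^{p/2}+R^{\nu(n+\beta+\gamma)-\beta-\gamma}\cE(\phi_R).
\]
The first term is summable in $k$, since $p\le p_*<2$. For $\gamma=1$ the estimate holds without the first term, directly from the Lipschitz bound for $g$. Choose $\nu$ with $\nu(n+\beta+\gamma)<\beta+\gamma-1$. By Lemma \ref{lem:E},
\[
e=b_\phi+\sum_{R=2^k,\ k\ge0}R^{\nu(n+\beta+\gamma)-\beta-\gamma}\cE(\phi_R)
\]
satisfies $\|e\|_*\lesssim1$. Finally $|\int f(u,0)\,du|\lesssim\tau(x)\lesssim\tau(x)^{p/2}$, and \eqref{eq:point} follows.
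\end{proof}

\section{Proof of the necessity}

In this section periodic means $\Z^n$-periodic, and $\|\cdot\|_2$ is the $L^2$ norm on $[0,1)^n$. Cubes are half-open dyadic cubes of $\R^n$. A cube $I$ has centre $u_I$ and side length $\ell(I)$.

\subsection*{Building blocks}
Let $C_1=C(d)\Lambda$, where $C(d)$ is large.

\begin{defn}
A \emph{block} consists of a smooth periodic map $w\colon\R^n\to\R^m$ with $|\nabla w|\le1$, a finite family $\cI$ of cubes in $[0,1)^n$, and real functions $f_I$ on $\R^d$, $I\in\cI$. Writing $\ell=\ell(I)$ and $y_I=(u_I,w(u_I))$, we require that
\begin{equation}\label{eq:block}
|f_I(y)|\le\frac{C\ell^\beta}{(\ell+|y-y_I|)^{n+\beta}},\qquad|f_I(y)-f_I(y')|\le\frac{C\ell^\beta|y-y'|^\gamma}{(\ell+|y-y_I|)^{n+\beta+\gamma}}
\end{equation}
for $|y-y'|\le(\ell+|y-y_I|)/2$. Put $\tau_I=\sup\{|\int_Lf_I|\colon d(y_I,L)\le C_1\ell\}$. The \emph{gain} and the \emph{price} of the block are
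\begin{align*}
\cG&=\sum_{I\in\cI}|I|\,\Big|\int_{\R^n}f_I(u,w(u))\,du\Big|^2,\\
\cP&=\|\nabla w\|_2^2+\#\{\ell(I)\colon I\in\cI\}\cdot\max_{I\in\cI}\tau_I^p .
\end{align*}
\end{defn}

\begin{lem}\label{lem:glue}
Suppose there is a sequence of blocks, with a common constant in \eqref{eq:block}, along which $\cP\to0$ and $\cG/\cP\to\infty$. Then there are a Lipschitz graph and a kernel $S\in K_{n+\beta,\gamma}(\R^d)$ for which $(C_p)$ holds and \eqref{eq:SF} fails. If all the numbers $\tau_I$ vanish, then $\tau\equiv0$.
\end{lem}

\begin{proof}
By passing to a subsequence and repeating terms, we get blocks with maps $w_i$ and families $\cI_i$, $i\ge1$, such that $\sum\cP_i\le1/16$ and $\sum\cG_i=\infty$. Let $\chi\colon\R^{m\times n}\to[0,1]$ be smooth, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Define $\phi_0=0$ and
\[
\phi_i(u)=\phi_{i-1}(u)+t_i\,\chi(\nabla\phi_{i-1}(u))\,w_i(u/t_i).
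\]
Here $t_i$ is a negative power of $2$, chosen small in terms of the $i$th block and all the earlier choices. As $t_i\to0$,
\[
\nabla\phi_i=\nabla\phi_{i-1}+\chi(\nabla\phi_{i-1})\nabla w_i(\cdot/t_i)+o(1)
\]
uniformly, and $\nabla w_i(\cdot/t_i)\to0$ weakly in $L^2$. Nothing is changed where $|\nabla\phi_{i-1}|\ge2$. We can thus arrange that
\[
|\nabla\phi_i|\le4,\qquad\|\nabla\phi_i\|_2^2\le\|\nabla\phi_{i-1}\|_2^2+\cP_i+2^{-i-4},
\]
and that $\phi_i$ converges to a Lipschitz map $\phi$ with $\|\phi-\phi_i\|_\infty\le t_i^2$. Let $E$ be the graph of $\phi$, and let $\mu$ be the image of Lebesgue measure on it.

Let $\mathcal Q_i$ consist of the cubes $Q\subset[0,1)^n$ of side $t_i$ which meet $\{|\nabla\phi_{i-1}|\le1/2\}$. Since $\|\nabla\phi_{i-1}\|_2^2\le1/8$, their total measure is at least $1/2$. For $Q=z+t_i[0,1)^n\in\mathcal Q_i$ put
\[
\Psi_Q(u,v)=\big(z+t_iu,\ \phi_{i-1}(z)+t_i\nabla\phi_{i-1}(z)u+t_iv\big).
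\]
This map multiplies distances by $\sim t_i$. The set $\Psi_Q^{-1}E$ is the graph of a map $w_Q$. By Taylor's formula, $|w_Q(u)-w_i(u)|\le C_it_i(1+|u|)^2$, where $C_i$ depends only on $\phi_{i-1}$ and $w_i$. For small $t_i$ we therefore have $|w_Q-w_i|\le\min_{\cI_i}\ell(I)$ on $[0,1)^n$ and, by \eqref{eq:block} and dominated convergence,
\[
\sum_{I\in\cI_i}|I|\,\Big|\int f_I(u,w_Q(u))\,du\Big|^2\ge\cG_i/2\qquad\text{for all }Q\in\mathcal Q_i.
\]

For such a $Q$ and for $I\in\cI_i$, let $I'=z+t_iI$ and
\[
W_{I'}=\{(u,\phi(u)+v)\colon u\in I',\ \ell(I')\le|v|<2\ell(I')\}.
\]
If the $t_i$ decrease fast enough, the cubes $I'$ are all distinct, and so the sets $W_{I'}$ are disjoint. Define
\[
S(x,y)=\ell(I')^{-\beta}t_i^{-n}f_I(\Psi_Q^{-1}y),\qquad x\in W_{I'},
\]
and $S(x,y)=0$ for all other $x$.

For $x\in W_{I'}$ we have $\delta_E(x)\sim\ell(I')$ and $|\Psi_Q^{-1}x-y_I|\lesssim\ell(I)$, with dimensional constants. Hence \eqref{eq:block} gives $S\in K_{n+\beta,\gamma}(\R^d)$, and the choice of $C_1$ gives $\tau(x)\lesssim\tau_I$. Also $\int_{W_{I'}}\delta_E^{-m}\sim|I'|$. So each side length occurring in $\cI_i$ contributes $\lesssim\max_{\cI_i}\tau_I^p$ to the Carleson constant of $\tau^p$, and this constant is $\lesssim\sum\cP_i$. On the other hand,
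\[
\ell(I')^\beta\,T_{S,\mu}1(x)=\int f_I(u,w_Q(u))\,du,\qquad x\in W_{I'}.
\]
The integral of $|T_{S,\mu}1|^2\delta_E^{2\beta-m}$ over the bounded set $\bigcup W_{I'}$ is therefore $\gtrsim\sum\cG_i=\infty$. By the $T1$ theorem, \eqref{eq:SF} fails.
\end{proof}

It remains to construct blocks. If $p>2$, take $w=0$, $\cI=\{[0,1)^n\}$, and $\epsilon$ times a fixed bump function. Then $\cG\sim\epsilon^2$ and $\cP\lesssim\epsilon^p$. This disposes of the case $\gamma=1$, and from now on $\gamma<1$.

\subsection*{The case $\beta+\gamma\le1$}
Let $q\ne0$ be a real even function in $C_c^\infty(\R)$ which vanishes on $[-4C_1,4C_1]$ and has a large number of vanishing moments. Define a radial function $g_0$ on $\R^d$ by $\hat g_0(\xi)=|\xi|^{1-m}\hat q(|\xi|)$. It is smooth, and its derivatives of order at most $3$ are $O((1+|y|)^{-d-2})$. If $V$ is an $n$-dimensional subspace and $|z|<4C_1$, polar coordinates give
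\[
\int_{z+V}g_0=\int_{V^\perp}\hat g_0(\xi)e^{2\pi i\xi\cdot z}\,d\xi=\frac12\int_{S^{d-1}\cap V^\perp}q(e\cdot z)\,d\mathcal H^{m-1}(e)=0 .
\]
Differentiating in $z$, we see that $\partial_{v_1}g_0$ also has integral zero over these planes.

Let $G(u)=\partial_{v_1}^2g_0(u,0)$. This is the radial derivative of $g_0$ divided by $|u|$, so it is radial and not identically zero. Fix $\rho>0$ such that $c:=\rho^n\hat G(\rho e_1)\ne0$. For small $\epsilon$ let $w(u)=(\epsilon\sin2\pi u_1,0,\dots,0)$. Let $\cI$ consist of all the cubes in $[0,1)^n$ whose side $\ell$ satisfies $\epsilon^{1/2}\le\ell\le\min(\rho,1/4)$, and put
\[
f_I(u,v)=\ell^{\beta+\gamma}(\partial_{v_1}g_0)\Big(\frac{u-u_I}\rho,\frac v\ell\Big).
\]
Then $|f_I(y)|+\ell|\nabla f_I(y)|\lesssim\ell^{\beta+\gamma}(1+|y-y_I|)^{-d-2}$, which implies \eqref{eq:block}. The affine change of variables in the definition of $f_I$ maps the closed ball of radius $C_1\ell$ about $y_I$ into $B(0,4C_1)$. Hence $\tau_I=0$, and in particular $\int f_I(u,0)\,du=0$. By Taylor's formula in $v$,
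\[
\int f_I(u,w(u))\,du=\epsilon\,\ell^{\beta+\gamma-1}\big(c\sin(2\pi u_I\cdot e_1)+O(\epsilon^{1/2})\big).
\]
Since $\beta+\gamma\le1$, every side length contributes $\gtrsim\epsilon^2$ to the gain. Thus $\cG\gtrsim\epsilon^2\log(1/\epsilon)$ and $\cP\sim\epsilon^2$. Lemma \ref{lem:glue} gives a counterexample with $\tau\equiv0$.

\subsection*{A graph which avoids planes}
We will use the following discretisation twice. For $T\ge2$ there is a family $\mathcal N_T$ of at most $T^C$ planes such that
\begin{equation}\label{eq:net}
\sup_L\Big|\int_LF\Big|\le\max_{L\in\mathcal N_T}\Big|\int_LF\Big|+\frac1T\qquad\text{if }\ |F(y)|+|\nabla F(y)|\le\frac T{(1+|y|)^{n+2}}.
\end{equation}
Indeed, the integral is at most $1/T$ if $d(0,L)\ge CT$. For the other planes it is a $CT$-Lipschitz function of the point of $L$ nearest to $0$ and of an orthonormal frame of $L$, and we take a net in these parameters.

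\begin{lem}\label{lem:random}
Let $0<\sigma\le1/2$, let $N$ be a large integer and let $r=2^{-N}$. There are a smooth periodic map $w_0$ with $\|\nabla w_0\|_2\lesssim1$ and $\|\nabla w_0\|_\infty\lesssim N^2$, and a family $\cI$ of cubes in $[0,1)^n$ with sides in $[r^\sigma,1/8]$, such that the following hold. We have $\sum_{\cI}|I|\gtrsim N$, some cube of $\cI$ has side $1/8$, and for each $I\in\cI$:
\begin{enumerate}
\item[(i)] at least half of the subcubes $J\subset I$ of side $r$ satisfy $\sup_J|\nabla w_0|\le C_2$;
\item[(ii)] for every plane $L$,
\[
\Hn\big(\{(u,v)\in L\colon u\in I,\ |v-w_0(u)|\le r\}\big)\lesssim
\begin{cases}N^{m/2}r^m\ell(I)^{n-m},&m<n,\\ N^Cr^n,&m\ge n.\end{cases}
\]
\end{enumerate}
All the constants are independent of $N$.
\end{lem}

\begin{proof}
Fix $\varphi\in C_c^\infty((-1,1)^n)$ with $\sum_{z\in\Z^n}\varphi(\cdot-z)^2=1$. Let $\xi_{k,z}$ be independent standard Gaussian vectors in $\R^m$, indexed by $k\ge1$ and by $z\in\Z^n$ modulo $2^k$. Put
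\[
V_k(u)=2^{-k}\sum_{z\in\Z^n}\xi_{k,z}\,\varphi(2^ku-z),\qquad w_0=N^{-1/2}\sum_{k=1}^NV_k .
\]
The vector $V_k(u)$ has covariance $4^{-k}\mathrm{Id}$ for every $u$. Independence gives $\Ex|\nabla w_0(u)|^2\lesssim1$, and $\Ex\|\nabla w_0\|_\infty\lesssim\sum_{k\le N}\sqrt k\le N^2$. On a set of diameter $\lesssim2^{-k}$ we have $\Ex\sup|\nabla^2V_k|\lesssim2^k$. Hence $\Ex\sup_J|\nabla w_0|\lesssim1$ if $\ell(J)=r$. So a given $I$ satisfies (i) with probability at least $0.9$, if $C_2$ is large.

We show below that a given $I$ also satisfies (ii) with probability at least $0.9$. Let $\cI$ consist of all the cubes in the stated range which satisfy (i) and (ii). By Markov's inequality, with probability at least $0.6$ they account for half of the sum of $|I|$ over that range. With probability at least $0.8$ they include $[0,1/8)^n$, and with probability at least $0.9$ both gradient bounds hold. So a suitable realisation exists.

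Fix $I$ with side $\ell=2^{-i}$. Let $a$ be the first order Taylor polynomial of $\sum_{l\le i}V_l$ at $u_I$, and put
\[
U_k(u)=\ell^{-1}\Big(\sum_{l\le i+k}V_l-a\Big)(u_I+\ell u),\qquad u\in[-1,1]^n,\quad0\le k\le N-i.
\]
We have $\Ex|\nabla a|\lesssim\sqrt N$ and $\Ex\|U_0\|_{C^1}\lesssim1$. The increment $U_k-U_{k-1}$ involves $O(2^{kn})$ Gaussian vectors, and outside an event of small probability they are bounded by $Ck$, for all $k\ge1$ at once. So there is an event $\Omega$ of probability at least $0.95$ on which
\[
|\nabla a|\lesssim\sqrt N\qquad\text{and}\qquad\|U_k\|_{C^1}\lesssim(1+k)^2\quad\text{for all }k.
\]
Let $\Gamma_k$ be the centred Gaussian density on $\R^m$ with covariance $\frac134^{-k}\mathrm{Id}$. Let $0\le\chi\le1$ be a smooth cutoff supported in $(-1,1)^n$ and equal to $1$ on $[-\frac12,\frac12]^n$. Define
\[
Y_k(L)=\int_L\chi(u)\,\Gamma_k(v-U_k(u))\,d\Hn(u,v).
\]
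Since $\frac134^{-(k-1)}=4^{-k}+\frac134^{-k}$, this is a martingale with respect to the $\sigma$-algebras $\mathcal F_k$ generated by the $\xi_{l,z}$ with $l\le i+k$.

For $k\ge1$ write $Y_k(L)=\sum_JZ_J$, where $Z_J$ is the part of the integral lying over a cube $J$ of side $2^{-k}$. On $\Omega$ the oscillation of $U_k$ on $J$ is $\lesssim k^22^{-k}$, and therefore
\[
Z_J\le z_k:=Ck^{2n}2^{k(m-n)}.
\]
Let $Z_J'=\min(Z_J,z_k)$. Given $\mathcal F_{k-1}$, this variable depends only on the Gaussian vectors attached to the vertices of $J$. (Periodicity identifies none of the vertices involved, since $\ell\le1/8$.) So the $Z_J'$ split into $2^n$ conditionally independent families.

Let $\lambda=k^{-2}$. We use $e^{\lambda s}\le1+\lambda(1+\lambda)s$, $0\le s\le1$, within each family, and H\"older's inequality across the families. This gives
\[
\Ex\Big[\exp\Big(\frac\lambda{2^nz_k}\sum_JZ_J'\Big)\,\Big|\,\mathcal F_{k-1}\Big]\le\exp\Big(\frac{\lambda(1+\lambda)}{2^nz_k}Y_{k-1}(L)\Big).
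\]
Hence $\sum_JZ_J'\le(1+k^{-2})Y_{k-1}(L)+C'k^3z_k$ outside an event of probability at most $\exp(-2^{-n}C'k)$.

On $\Omega$ the integrand of $Y_k$ satisfies the hypothesis of \eqref{eq:net} with $T=2^{Ck}$. Take $C'$ large, and sum the exceptional probabilities over $L\in\mathcal N_T$ and over $k$. We get a subevent of $\Omega$ of probability at least $0.9$ on which
\[
\sup_LY_k(L)\le(1+k^{-2})\sup_LY_{k-1}(L)+C'k^3z_k+2^{-k},\qquad1\le k\le N-i.
\]
Also $\sup_LY_0(L)\lesssim1$ on $\Omega$. So $Y:=\sup_LY_{N-i}(L)$ is $\lesssim1$ if $m<n$, and $\lesssim N^C(\ell/r)^{m-n}$ if $m\ge n$.

We have $\Gamma_{N-i}\gtrsim(\ell/r)^m$ on $B(0,r/\ell)$. Using $O(N^{m/2})$ vertical translates, we see that every plane meets
\[
\{(u,v)\colon u\in[-\tfrac12,\tfrac12)^n,\ |v-U_{N-i}(u)|\le\sqrt N\,r/\ell\}
\]
in measure $\lesssim N^{m/2}(r/\ell)^mY$. The affine bijection
\[
(u,v)\mapsto\big(u_I+\ell u,\ N^{-1/2}(\ell v+a(u_I+\ell u))\big)
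\]
is $C\ell$-Lipschitz on $\Omega$, and it maps this set onto $\{u\in I,\ |v-w_0(u)|\le r\}$. This proves (ii).
\end{proof}

The remaining blocks are obtained by vertical compression. For $0<\epsilon\le1$ the map $(u,v)\mapsto(u,\epsilon v)$ has constant Jacobian at most $1$ on each plane. Hence
\begin{equation}\label{eq:compress}
\sup_L\Big|\int_LF(u,v/\epsilon)\Big|\le\sup_L\Big|\int_LF\Big|.
\end{equation}
We will also use the identity $2/p_*=1+\kappa(1/\gamma-1)$.

\subsection*{The case $d\ge2n$, $p>p_*$}
Apply Lemma \ref{lem:random} with $\sigma=1/2$, and keep a single cube $I\in\cI$ of side $1/8$. Define $h$ and $\epsilon$ by $h^{1/\gamma-1}=r/N$ and $\epsilon=h/N$. Both are exponentially small in $N$, and $h=(\epsilon r)^\gamma$. Put
\[
w=\epsilon w_0,\qquad f_I(u,v)=h\,\chi(u)\,\psi\Big(\frac{v-w(u)}{\epsilon r}\Big),
\]
where $\chi\ge0$ is a standard bump on $I$, and $\psi\in C_c^\infty(B(0,1))$ satisfies $\psi(0)=1$. For large $N$ this is a block, since $|f_I|\lesssim h$ and $|\nabla f_I|\lesssim h/(\epsilon r)$. Its gain is $\cG\sim h^2$. By (ii) and \eqref{eq:compress},
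\[
\tau_I\lesssim N^Chr^n=N^{C+n}h^{2/p_*}.
\]
Thus $\cP\lesssim\epsilon^2+\tau_I^p=o(h^2)$ as $N\to\infty$, and Lemma \ref{lem:glue} applies.

\subsection*{The case $d<2n$, $p\ge p_*$}
Since $(C_{p_*})$ implies $(C_p)$, we may take $p=p_*$. We will insert small, randomly tilted flat discs into the graph. They are paid for only once in $\|\nabla w\|_2^2$, but they produce a gain at about $N$ different scales.

Fix $\sigma>0$ with $(1-\sigma)n>(1+\sigma)d/2$, and an integer $M\ge d/\sigma$. Let $r=2^{-N}$ and $\eta=r^{1+\sigma}$. If $m\ge2$, take $w_0$ and $\cI$ from Lemma \ref{lem:random}, and put $\theta=1/2+m/4$. If $m=1$, take $w_0=0$, let $\cI$ consist of all the cubes in $[0,1)^n$ with sides in $[r^\sigma,1/8]$, and put $\theta=1/2$. Since $n>m$, in both cases
\begin{equation}\label{eq:theta}
\theta<d/4 .
\end{equation}

Below, $J$ runs over the cubes in $[0,1)^n$ of side $r$ on which $|\nabla w_0|\le C_2$. For each $J$ choose a random vector $X_J\in\R^d$ with a fixed smooth density supported in $B(0,1/16)$, and a matrix $G_J$ uniformly distributed in $\{G\in\R^{m\times n}\colon1\le|G|\le2\}$. All these choices are independent. Put
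\[
(u_J',v_J')=(u_J,w_0(u_J))+rX_J,\qquad a_J(u)=v_J'+G_J(u-u_J').
\]
Let $\chi_J\in C_c^\infty(\operatorname{int}J)$ equal $1$ on $B(u_J,r/4)$, with $|\nabla\chi_J|\lesssim1/r$. Let $w_1$ be the periodic extension of $w_0+\sum_J\chi_J(a_J-w_0)$. Then $|\nabla(w_1-w_0)|\lesssim1$.

Fix a non-zero $\chi\ge0$ in $C_c^\infty(B(0,1/16))$ on $\R^n$. Fix $\psi\in C_c^\infty(B(0,1))$ on $\R^m$, with $\psi(0)=1$ and with vanishing moments of all orders less than $M$. For $I\in\cI$ of side $\ell$, put $\lambda=\eta\ell$ and
\[
F_{I,J}(u,v)=\chi\Big(\frac{u-u_J'}r\Big)\psi\Big(\frac{v-a_J(u)}\lambda\Big),\qquad F_I=\sum_{J\subset I}F_{I,J}.
\]
The function $F_{I,J}$ is supported in the ball $B_J$ of radius $r/3$ about $(u_J,w_0(u_J))$. Thus $|F_I|+\lambda|\nabla F_I|\lesssim1$. By (i), we also have $\int F_I(u,w_1(u))\,du\sim\ell^n$.

\begin{lem}\label{lem:discs}
For large $N$ there is a realisation for which
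\[
\sup_L\Big|\int_LF_I\Big|\lesssim N^\theta\ell(I)^n\eta^{d/2}\qquad\text{for all }I\in\cI .
\]
\end{lem}

\begin{proof}
Fix $I$ and $L$. The variables $Z_J=\int_LF_{I,J}$ are independent, and $|Z_J|\lesssim r^n$. Given $G_J$, the function $F_{I,J}$ is the translate by $(u_J',v_J')$ of a function $F$ with
\[
\hat F(\xi,\zeta)=r^n\lambda^m\,\hat\chi\big(r(\xi+G_J^T\zeta)\big)\,\hat\psi(\lambda\zeta).
\]
The density of $(u_J',v_J')$ is smooth at scale $r$. The vanishing moments of $\psi$ thus give $|\Ex F_{I,J}|\lesssim(\lambda/r)^M1_{B_J}$. Since $(\lambda/r)^M\le r^d\le\eta^{d/2}$, we obtain $\sum_J|\Ex Z_J|\lesssim\ell^n\eta^{d/2}$.

We next bound the variance. The vector $G_J^T\zeta$ has density $\lesssim|\zeta|^{-n}$ and length at most $2|\zeta|$. Hence
\[
\Ex\big|\hat\chi\big(r(\xi+G_J^T\zeta)\big)\big|^2\lesssim(r|\zeta|)^{-n},
\]
with an additional factor $(1+r|\xi|)^{-d}$ when $|\xi|\ge4|\zeta|$. Also $|\hat\psi(\zeta)|^2\lesssim|\zeta|^n(1+|\zeta|)^{-d}$ and $\lambda\le r$. Together these give
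\[
\Ex|\hat F(\xi,\zeta)|^2\lesssim r^n\lambda^{n+2m}\big(1+\lambda|(\xi,\zeta)|\big)^{-d}.
\]
Let $L^\perp$ be the $m$-dimensional subspace normal to $L$. The projection of $(u_J',v_J')$ to $L^\perp$ has density $\lesssim r^{-m}$. By the Fourier slice theorem and Plancherel's theorem,
\begin{equation}\label{eq:var}
\Ex Z_J^2\lesssim r^{-m}\,\Ex\int_{L^\perp}\Big|\int_{L+z}F\Big|^2dz=r^{-m}\int_{L^\perp}\Ex|\hat F|^2\lesssim r^{n-m}\lambda^d .
\end{equation}

One class of planes is treated separately. Suppose that $m=1$ and that $L$ is a graph of slope at most $1/2$. For $(\xi,\zeta)\in L^\perp$ we then have $|\xi+G_J^T\zeta|\ge|\zeta|/2$. So for every realisation,
\[
|Z_J|\le\int_{L^\perp}|\hat F|\lesssim r^n\lambda\int_\R\frac{(\lambda|\zeta|)^M}{(1+r|\zeta|)^{M+2}}\,d\zeta\lesssim r^n(\lambda/r)^M .
\]
Summing over $J$ gives the desired bound for such planes.

We claim that every other plane meets $\lesssim N^{2\theta-1}(\ell/r)^{n-m}$ of the balls $B_J$, $J\subset I$. If $m=1$, the unit normal of $L$ has horizontal component $\gtrsim1$, so the relevant centres $u_J$ lie in a slab of width $\lesssim r$. If $m\ge2$ and $L$ meets $B_J$, then $\Hn(L\cap\frac32B_J)\gtrsim r^n$. The open balls $\frac32B_J$ are disjoint and lie in $\{u\in I,\ |v-w_0(u)|\le Cr\}$. So the claim follows from (ii), applied to boundedly many vertical translates of $L$.

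By the claim and \eqref{eq:var}, $\sum_J\Ex Z_J^2\lesssim N^{2\theta-1}\ell^{2n}\eta^d$. Bernstein's inequality shows that for $C'\ge1$,
\[
\Big|\sum_J(Z_J-\Ex Z_J)\Big|\le C'\big(N^\theta\ell^n\eta^{d/2}+Nr^n\big)
\]
outside an event of probability at most $2e^{-cC'N}$. By the choice of $\sigma$,
\[
Nr^n\le N\ell^nr^{(1-\sigma)n}\lesssim\ell^n\eta^{d/2}.
\]
Finally, apply \eqref{eq:net} with $T=2^{CN}$, where $C$ is so large that $1/T\le\ell^n\eta^{d/2}$. This leaves $2^{O(N)}$ pairs $(I,L)$ to consider, and a union bound with $C'$ large finishes the proof.
\end{proof}

Fix the realisation given by Lemma \ref{lem:discs}. By \eqref{eq:theta} we can choose $\alpha$ with $2\theta/d<\alpha<1/2$. Define $h$ and $\epsilon$ by $h^{1/\gamma-1}=N^\alpha\eta$ and $\epsilon=N^\alpha h$. Again both are exponentially small in $N$, and $h=(\epsilon\eta)^\gamma$. Put
\[
w=\epsilon w_1,\qquad f_I(u,v)=h\,\ell(I)^{-n}F_I(u,v/\epsilon),\qquad I\in\cI .
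\]
For large $N$ we have $|\nabla w|\le1$. With $\ell=\ell(I)$, the function $f_I$ is supported in $B(y_I,C\ell)$ and satisfies $|f_I|+\epsilon\eta\ell|\nabla f_I|\lesssim(\epsilon\eta)^\gamma\ell^{-n}$. So \eqref{eq:block} holds. The gain is
\[
\cG\gtrsim h^2\sum_{I\in\cI}|I|\gtrsim Nh^2 .
\]
By Lemma \ref{lem:discs} and \eqref{eq:compress}, we have $\tau_I\lesssim N^\theta h\,\eta^{d/2}=N^{\theta-\alpha d/2}h^{2/p_*}$. At most $N$ side lengths occur in $\cI$, and therefore
\[
\cP\lesssim N^{2\alpha}h^2+N^{1-p_*(\alpha d/2-\theta)}h^2=o(Nh^2).
\]
Lemma \ref{lem:glue} gives the counterexample. All the cases in which (b) fails have now been covered, and Theorem \ref{thm:main} is proved.\qed

\begin{thebibliography}{9}

\bibitem{AS} J. Azzam and R. Schul, \emph{Hard Sard: quantitative implicit function and extension theorems for Lipschitz maps}, Geom. Funct. Anal. \textbf{22} (2012), 1062--1123.

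\bibitem{DS1} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: beyond Lipschitz graphs}, Ast\'erisque \textbf{193} (1991).

\bibitem{DS2} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

\bibitem{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

\bibitem{HMMM} S. Hofmann, D. Mitrea, M. Mitrea and A. J. Morris, \emph{$L^p$-square function estimates on spaces of homogeneous type and on uniformly rectifiable sets}, Mem. Amer. Math. Soc. \textbf{245} (2017), no. 1159. Numbering as in arXiv:1301.4943.

\bibitem{MM} H. Martikainen and M. Mourgoglou, \emph{Note about square function estimates and uniformly rectifiable measures}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3455--3463.

\bibitem{N} F. Natterer, \emph{The mathematics of computerized tomography}, Teubner and Wiley, 1986.

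\bibitem{SS} P. Shmerkin and V. Suomala, \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1195.

\bibitem{T} X. Tolsa, \emph{Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality}, Proc. London Math. Soc. \textbf{98} (2009), 393--426.

\end{thebibliography}

\end{document}
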